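\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\phi}{\varphi}

\title[A short proof of Hodge-theoretic Ax--Schanuel]{A short proof of the Ax--Schanuel theorem for variations of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
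We give a short proof of the Ax--Schanuel theorem of Bakker--Tsimerman for pure polarized integral variations of Hodge structures. It simplifies the differential method of Bl\'azquez-Sanz--Casale--Freitag--Nagloo: a commutator argument and a single tangent space computation take the place of the period torsor, differential Galois theory and sparse groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Ax \cite{Ax} proved the functional version of Schanuel's conjecture in 1971. Its analogue for Shimura varieties is due to Mok, Pila and Tsimerman \cite{MPT}. The analogue for variations of Hodge structures was conjectured by Klingler \cite{Kli} and proved in the pure case by Bakker and Tsimerman \cite{BT}. Their argument combines o-minimal point counting with volume estimates in period domains and the asymptotics of Hodge norms. It was extended to mixed variations by Chiu \cite{Chiu1} and by Gao and Klingler \cite{GK}.

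Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} then found a differential approach, close in spirit to that of Ax. They prove an Ax--Schanuel theorem for a flat algebraic principal bundle whose structure group is equal to its differential Galois group and is \emph{sparse}, meaning that no proper analytic subgroup is Zariski dense. The Hodge-theoretic statement is deduced from this in \cite{BT2} and in \cite{Chiu2}. This is the simplest earlier proof that we know of, and it is the one we simplify here.

\subsection{Statement of results}

We use the setting of \cite{BT}. Let $h$ be a pure polarized Hodge structure on a lattice $H_\Z$, and regard its Hodge filtration as a point of the variety $\Fl$ of all flags of that type in $H_\C$. If $\M$ is a normal $\Q$-subgroup of the Mumford--Tate group $\MT_h$, the orbit $D(\M)=\M(\R)h$ is called a \emph{weak Mumford--Tate domain}. It is open in its compact dual $\M(\C)h$, which is a closed subvariety of $\Fl$.

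Now let $\mathscr{H}_\Z$ be a pure polarized integral variation of Hodge structures, with fiber $H_\Z$, on a smooth connected complex algebraic variety $X$. Write $\Gamma$ for its monodromy group and $\G$ for its \emph{algebraic monodromy group}, the identity component of the $\Q$-Zariski closure of $\Gamma$. As in \cite{BT}, we replace $X$ by a finite cover if needed, so that $\Gamma\subset\G(\Q)$. The multivalued period map takes its values in a weak Mumford--Tate domain $D=D(\G)$, with compact dual $\check D$, and induces $\phi:X\to\Gamma\backslash D$. With $\pi:D\to\Gamma\backslash D$ the quotient map, put
\[
W=\{(x,y)\in X\times D\mid \phi(x)=\pi(y)\}.
\]
A \emph{weak Mumford--Tate subvariety} of $X$ is a set $\phi^{-1}\pi(D')$, where $D'=D(\M)\subset D$ is a weak Mumford--Tate domain and $\Gamma\cap\M(\Q)$ is Zariski dense in $\M$. These sets are closed algebraic subvarieties by \cite{CDK}.

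\begin{thm}[Bakker--Tsimerman]\label{main}
Suppose that $V\subset X\times\check D$ is an algebraic subvariety and that an irreducible analytic component $U$ of $V\cap W$ satisfies
\[
\codim_{X\times\check D}U<\codim_{X\times\check D}V+\codim_{X\times\check D}W.
\]
Then some weak Mumford--Tate subvariety $X'\subsetneq X$ contains $\pr_X(U)$.
\end{thm}

\subsection{Outline of the proof}

The main step is an elementary statement about matrices of functions, which we prove in \S\ref{logder}.

\begin{thm}\label{key}
Let $Z$ be a smooth connected complex algebraic variety, and let $f$ be a multivalued holomorphic map from $Z$ to $\GL_N(\C)$ such that $\omega=df\cdot f^{-1}$ is a matrix of regular algebraic $1$-forms on $Z$. Suppose that a branch of $f$ is identically $1$ on a connected, locally closed complex submanifold $L\subset Z$ which is Zariski dense in $Z$. Let $\m$ be the Lie algebra of the Zariski closure of the monodromy group of this branch. Then there is a point $z\in L$ with
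\[
\omega(T_zZ)\supset[\m,\m].
\]
\end{thm}

In \S\ref{periods} we recall two classical facts: the period matrix $\Pi$ satisfies an algebraic differential equation, and algebraic monodromy groups are semisimple and define weak Mumford--Tate domains. In \S\ref{proof} we take $L\subset X\times\GL_N$ to be the graph of $\Pi$ over a piece of $U$, and apply Theorem \ref{key} to $f(x,g)=g\Pi(x)^{-1}$ on the Zariski closure of $L$. This closure maps to $V$. The image of its tangent space has $\dim U$ directions along $W$, and by Theorem \ref{key} it has at least $\dim D(\M)$ directions normal to $W$, where $\M$ is its algebraic monodromy group. Theorem \ref{main} follows.

Two ideas are borrowed. The first is to restrict a connection form to the Zariski closure of a horizontal germ and to show that its image is a fixed Lie algebra. This is the central idea of \cite[\S3]{BCFN}, and it goes back to \cite{Ax}; we reprove it in Lemmas \ref{constant} and \ref{bracket}. Our $f$ is the ``group coordinate'' of Kowalski's exposition \cite{Kow}, which also announces a version of that step for arbitrary structure groups, obtained with Gogolok. The second is Chevalley's argument that a linear Lie algebra and its algebraic hull have the same derived algebra \cite[\S7]{Bor}, which we adapt in Lemma \ref{commutator}.

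The simplification comes from working with all of $\GL_N$ and counting dimensions in one tangent space, for which a lower bound on the image of $\omega$ is enough. This removes three parts of the earlier differential proof.
\begin{enumerate}
\item No algebraic principal $\G$-bundle is constructed. That construction uses the definable Chow theorem in \cite{BT2}, and jet spaces and definable GAGA in \cite{Chiu2}. It can also be done with regular singularities and the Riemann--Hilbert correspondence.
\item No differential Galois group is introduced or compared with monodromy.
\item No Lie algebra is integrated to an analytic subgroup, and sparseness is neither assumed nor verified.
\end{enumerate}
We use no o-minimality, and no result of \cite{BT} or \cite{BCFN}.

\section{Logarithmic derivatives}\label{logder}

This section contains the proof of Theorem \ref{key}. Any two invertible local solutions of $df=\omega f$ differ by a constant matrix on the right. Continuation around a loop therefore changes the given branch $f$ into $f\gamma$ for some $\gamma\in\GL_N(\C)$, and these $\gamma$ form the monodromy group in the statement.

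The points $z$ at which $\omega:T_zZ\to\gl_N(\C)$ has maximal rank form a nonempty Zariski open subset of $Z$. Since $L$ is Zariski dense, we may fix such a point $z\in L$. Put
\[
\h=\omega(T_zZ).
\]

\begin{lemma}\label{constant}
The form $\omega$ takes its values in $\h$ at every point of $Z$.
\end{lemma}

\begin{proof}
The maps $df$ and $\omega$ have the same rank, and this rank is constant near $z$. By the constant rank theorem, $f$ sends a neighborhood of $z$ into a submanifold $S\subset\GL_N(\C)$ through $f(z)=1$ with $T_1S=df(T_zZ)=\h$. For $u\in L$ near $z$ we also have $f(u)=1$, and so
\[
\omega(T_uZ)=df(T_uZ)\subset T_1S=\h.
\]
Thus $\omega\bmod\h$, an algebraic section of the vector bundle $\Omega^1_Z\otimes(\gl_N(\C)/\h)$, vanishes at each point of a nonempty open subset of $L$. It vanishes at each point of $L$ by the identity theorem, and hence on $Z$ by Zariski density.
\end{proof}

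\begin{lemma}\label{bracket}
$[\h,\h]\subset\h$.
\end{lemma}

\begin{proof}
Differentiating $\omega=df\cdot f^{-1}$ gives $d\omega=\omega\wedge\omega$, that is, $d\omega(v,w)=[\omega(v),\omega(w)]$. As $\omega$ has values in the fixed vector space $\h$, so does $d\omega$. Now let $v,w$ range over $T_zZ$.
\end{proof}

Let $\n=\{\xi\in\gl_N(\C)\mid[\h,\xi]\subset\h\}$ be the normalizer of $\h$.

\begin{lemma}\label{commutator}
$[\m,\n]\subset\h$.
\end{lemma}

\begin{proof}
Let $c:[0,1]\to Z$ be a smooth loop based at $z$, with monodromy $\gamma$, and let $f_t$ be the value at $c(t)$ of the continuation of $f$. Then $f_0=1$, $f_1=\gamma$ and $\dot f_t=a_tf_t$, where $a_t=\omega(\dot c(t))$ lies in $\h$ by Lemma \ref{constant}. For $\xi\in\n$, the matrix $\eta_t=f_t\xi f_t^{-1}-\xi$ satisfies
\[
\dot\eta_t=[a_t,\eta_t]+[a_t,\xi],\qquad \eta_0=0.
\]
Since $[a_t,\h]\subset\h$ and $[a_t,\xi]\in\h$, this linear initial value problem can be solved within $\h$. By uniqueness of solutions $\eta_1\in\h$, that is,
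\[
\gamma\xi\gamma^{-1}-\xi\in\h.
\]
This is a Zariski closed condition on $\gamma$, so it holds on the Zariski closure of the monodromy group. Differentiating at $\gamma=1$ gives $[\m,\xi]\subset\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{bracket} we have $\h\subset\n$. Lemma \ref{commutator} therefore gives $[\m,\h]\subset\h$, which says that $\m\subset\n$. Applying Lemma \ref{commutator} again gives $[\m,\m]\subset\h$.
\end{proof}

\section{Period matrices}\label{periods}

We quote two results from Hodge theory. In both, $Y$ is a smooth connected quasiprojective variety carrying a pure polarized integral variation of Hodge structures.

\begin{thm}[Griffiths, Schmid {\cite[Theorem 4.13]{Sch}}]\label{algebraic}
The holomorphic vector bundle underlying the variation has an algebraic structure for which the flat connection and the Hodge subbundles $F^p$ are algebraic.
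\end{thm}

\begin{thm}[Deligne, Andr\'e]\label{monodromy}
Let $\M$ be the algebraic monodromy group of the variation, and let $h$ be the Hodge structure at a very general point of the universal cover of $Y$. Then $\M$ is a semisimple normal subgroup of $\MT_h$, and the period map sends the universal cover into $D(\M)=\M(\R)h$.
\end{thm}

For the first assertion see \cite[\S4.2]{Del} and \cite[Theorem 1]{And}. For the second see \cite[\S III.A]{GGK} or \cite[Theorem A.5]{Chiu1}. Theorem \ref{monodromy} is already needed to state Theorem \ref{main}, since it provides the domain $D$ and the map $\phi$.

We return to $X$ and identify $H_\C$ with $\C^N$. By Theorem \ref{algebraic}, each point of $X$ has an affine neighborhood $X^\circ$ with an algebraic frame $e_1,\dots,e_N$ such that every $F^p$ is spanned by an initial segment of the frame. Let $F_0\in\Fl$ be the flag spanned in the same way by the standard basis of $\C^N$.

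Let $B\subset X^\circ$ be a small ball. Parallel transport along a path to the base point trivializes $\mathscr{H}_\Z$ over $B$ and determines a branch $\psi:B\to D$ of the period map. The \emph{period matrix} $\Pi:B\to\GL_N(\C)$ of this branch has as its columns the vectors $e_j$, written in this trivialization. Then
\begin{equation}\label{ode}
\psi(x)=\Pi(x)F_0,\qquad d\Pi=\Pi A,
\end{equation}
where $A$ is the matrix of the connection in the frame $(e_j)$. The entries of $A$ are regular algebraic $1$-forms on $X^\circ$. Continuation around a loop in $X^\circ$ changes $\Pi$ into $\gamma\Pi$, where $\gamma\in\Gamma$ is the monodromy of the loop.

\section{The proof of Theorem \ref{main}}\label{proof}

We will use twice the following consequence of Baire's theorem and the identity theorem: if a connected complex manifold is a countable union of closed analytic subsets, then it equals one of them.

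Over a ball in $X$, the set $W$ is the union of the graphs of the countably many branches of the period map. In particular $\dim W=\dim X$, and the hypothesis of the theorem reads
\begin{equation}\label{atypical}
\dim V<\dim U+\dim D.
\end{equation}

Choose a smooth point of $U$, and choose $B\subset X^\circ$ as in \S\ref{periods} around its image in $X$. A small connected neighborhood $U_0$ of this point in $U$ lies in the graph of a single branch $\psi:B\to D$. Let $\Pi$ be the period matrix of $\psi$, and consider the algebraic map
\[
q:X^\circ\times\GL_N(\C)\to X\times\Fl,\qquad q(x,g)=(x,gF_0).
\]
By \eqref{ode}, it sends the connected manifold
\[
L=\{(x,\Pi(x))\mid x\in\pr_X(U_0)\}
\]
isomorphically onto $U_0$. By the identity theorem, the Zariski closure of $L$ is irreducible and does not change when $U_0$ is shrunk. Let $Z$ be the smooth locus of this closure. It meets $L$, so after replacing $U_0$ by a nonempty connected open subset we have $L\subset Z$. Since $q(L)\subset V$, we also have $q(Z)\subset V$.

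Pull the variation back to $Z$ by $\pr_X$, using near $L$ the trivialization that defines $\psi$. Let $\Gamma_Z\subset\Gamma$ be its monodromy group, $\M\subset\G$ its algebraic monodromy group, and $\m$ the Lie algebra of $\M(\C)$. By Theorem \ref{monodromy}, we have $[\m,\m]=\m$, and the period map of $Z$ takes its values in a weak Mumford--Tate domain $D'=D(\M)\subset D$. The group $\Gamma_Z\cap\M(\Q)$ is Zariski dense in $\M$, so
\[
X'=\phi^{-1}\pi(D')
\]
is a weak Mumford--Tate subvariety. It contains $\pr_X(Z)$, hence $\pr_X(U_0)$, and hence $\pr_X(U)$ because $U$ is irreducible. It remains to show that $X'\neq X$.

\begin{lemma}\label{dimension}
$\dim V\geq\dim U+\dim D'$.
\end{lemma}

\begin{proof}
The multivalued map $f(x,g)=g\Pi(x)^{-1}$ on $Z$ equals $1$ on $L$ and has monodromy group $\Gamma_Z$. By \eqref{ode}, the form
\[
\omega=df\cdot f^{-1}=dg\cdot g^{-1}-gAg^{-1}
\]
is algebraic. Theorem \ref{key} thus gives a point $z\in L$ with $\omega(T_zZ)\supset[\m,\m]=\m$. Write $q(z)=(x_0,y_0)$, so that $y_0=\psi(x_0)\in D'$.

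Near $z$ we have $q(x,g)=\bigl(x,f(x,g)\psi(x)\bigr)$, and $f(z)=1$. Hence, for $v\in T_zZ$ with image $v_X\in T_{x_0}X$,
\[
dq(v)=\bigl(v_X,\ d\psi(v_X)+\omega(v)\cdot y_0\bigr),
\]
where $\xi\cdot y_0\in T_{y_0}\Fl$ denotes the infinitesimal action of $\xi\in\gl_N(\C)$. Put $E=dq(T_zZ)$ and consider the linear map
\[
E\to T_{y_0}\Fl,\qquad (a,b)\mapsto b-d\psi(a).
\]
Its image is $\omega(T_zZ)\cdot y_0$, which contains $\m\cdot y_0=T_{y_0}D'$. Its kernel contains $dq(T_zL)=T_{q(z)}U_0$, because $U_0$ lies in the graph of $\psi$. Therefore $\dim E\geq\dim U+\dim D'$. On the other hand, the rank of $q|_Z$ at $z$ is at most its generic rank, so $\dim E\leq\dim q(Z)\leq\dim V$.
\end{proof}

By \eqref{atypical} and Lemma \ref{dimension} we have $\dim D'<\dim D$. The next lemma therefore finishes the proof of Theorem \ref{main}.

\begin{lemma}
If $X'=X$, then $\dim D'=\dim D$.
\end{lemma}

\begin{proof}
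Let $\tilde\phi:\tilde X\to D$ be the period map on the universal cover of $X$, and let $\check D'\subset\check D$ be the compact dual of $D'$. If $X'=X$, then the closed analytic sets $\tilde\phi^{-1}(\gamma\check D')$, for $\gamma\in\Gamma$, cover $\tilde X$. Hence $\tilde\phi(\tilde X)\subset\gamma\check D'$ for a single $\gamma$. The set $\tilde\phi(\tilde X)$ is stable under $\Gamma$, so its Zariski closure is stable under $\G(\C)$ and is therefore all of $\check D$. Thus $\gamma\check D'=\check D$.
\end{proof}

\begin{thebibliography}{BCFN21}

\bibitem[And92]{And}
Y.~Andr\'e.
\newblock Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part.
\newblock {\em Compositio Math.}, 82(1):1--24, 1992.

\bibitem[Ax71]{Ax}
J.~Ax.
\newblock On Schanuel's conjectures.
\newblock {\em Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem[BCFN21]{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo.
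\newblock A differential approach to Ax--Schanuel, I.
\newblock \texttt{arXiv:2102.03384}.

\bibitem[Bor91]{Bor}
A.~Borel.
\newblock {\em Linear algebraic groups}, second edition.
\newblock Graduate Texts in Mathematics 126. Springer, 1991.

\bibitem[BT19]{BT}
B.~Bakker and J.~Tsimerman.
\newblock The Ax--Schanuel conjecture for variations of Hodge structures.
\newblock {\em Invent. Math.}, 217(1):77--94, 2019. \texttt{arXiv:1712.05088}.

\bibitem[BT22]{BT2}
B.~Bakker and J.~Tsimerman.
\newblock Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture.
\newblock \texttt{arXiv:2208.05182}.

\bibitem[CDK95]{CDK}
E.~Cattani, P.~Deligne, and A.~Kaplan.
\newblock On the locus of Hodge classes.
\newblock {\em J. Amer. Math. Soc.}, 8(2):483--506, 1995.

\bibitem[Chi21a]{Chiu1}
K.~C.~T. Chiu.
\newblock Ax--Schanuel for variations of mixed Hodge structures.
\newblock \texttt{arXiv:2101.10968}.

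\bibitem[Chi21b]{Chiu2}
K.~C.~T. Chiu.
\newblock Ax--Schanuel with derivatives for mixed period mappings.
\newblock \texttt{arXiv:2110.03489}.

\bibitem[Del71]{Del}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 40:5--57, 1971.

\bibitem[GGK12]{GGK}
M.~Green, P.~Griffiths, and M.~Kerr.
\newblock {\em Mumford--Tate groups and domains: their geometry and arithmetic}.
\newblock Annals of Mathematics Studies 183. Princeton University Press, 2012.

\bibitem[GK21]{GK}
Z.~Gao and B.~Klingler.
\newblock The Ax--Schanuel conjecture for variations of mixed Hodge structures.
\newblock \texttt{arXiv:2101.10938}.

\bibitem[Kli17]{Kli}
B.~Klingler.
\newblock Hodge loci and atypical intersections: conjectures.
\newblock \texttt{arXiv:1711.09387}.

\bibitem[Kow26]{Kow}
P.~Kowalski.
\newblock The exponential connection and Schanuel's conjecture for power series.
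\newblock \texttt{arXiv:2612.50980}.

\bibitem[MPT19]{MPT}
N.~Mok, J.~Pila, and J.~Tsimerman.
\newblock Ax--Schanuel for Shimura varieties.
\newblock {\em Ann. of Math. (2)}, 189(3):945--978, 2019.

\bibitem[Sch73]{Sch}
W.~Schmid.
\newblock Variation of Hodge structure: the singularities of the period mapping.
\newblock {\em Invent. Math.}, 22:211--319, 1973.

\end{thebibliography}

\end{document}
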